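\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N^{\rm log}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mbar}{\overline M}

\begin{document}

\title[Two-component Looijenga pairs in all genera]{Two-component Looijenga pairs: local invariants\\ and symmetric quivers in all genera}
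\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousseau, Brini and van Garrel related the genus zero log Gromov--Witten invariants of twelve Looijenga pairs $(Y,D_1+D_2)$ to those of a local Calabi--Yau fourfold, and for nine of them to the Donaldson--Thomas invariants of a symmetric quiver. We extend both correspondences to all genera, and to the infinitely many pairs with one nef component. The all-genus log series is the product of the motivic series of a canonical, locally finite symmetric quiver with its image under $q\mapsto q^{-1}$. This formula holds if and only if a component is nef. We also give finite quivers for the nef pairs that were not previously covered. Among the nef pairs, the quartic del Pezzo pair is the only one whose homology lattice cannot serve as the lattice of dimension vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

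\section{Introduction}

\subsection{Two-component Looijenga pairs}
In this paper $Y(D)=(Y,D=D_1+D_2)$ is a smooth rational projective complex surface with an anticanonical divisor made of two smooth rational curves, which cross transversally at two points. The curve $D_j$ is nef exactly when $D_j^2\ge0$, and the pair is \emph{nef} if both curves are.

Bousseau, Brini and van Garrel \cite{BBvG} list twelve nef pairs, nine of which they call quasi-tame. The other three are $\dP_4(1,0)$, $\dP_4(0,1)$ and $\dP_5(0,0)$. Here $\dP_r$ is the plane blown up at $r$ general points, and the arguments are $D_1^2$ and $D_2^2$. The two pairs on $\dP_4$ differ only by the order of the components. If just one component is required to be nef, there are infinitely many deformation types.

\subsection{Summary of the main results}
Two of the correspondences of \cite{BBvG} are confined to genus zero. They are the log-local correspondence for nef pairs \cite[Theorem~1.4]{BBvG} and the quiver correspondence for quasi-tame pairs \cite[Theorem~1.6]{BBvG}. We prove:
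\begin{itemize}
\item[(i)] a log-local correspondence in all genera, whenever one component is nef ({\bf Theorem~\ref{thm:A}});
\item[(ii)] a log-quiver correspondence in all genera under the same hypothesis, which is shown to be necessary ({\bf Theorem~\ref{thm:B}});
\item[(iii)] correspondences with finite quivers for the non-quasi-tame pairs, and the exact range of nef pairs for which dimension vectors can be identified with curve classes ({\bf Theorem~\ref{thm:C}}).
\end{itemize}
Pairs with three or more boundary components are not treated.

\subsection{Enumerative problems}
For $d\in H_2(Y,\bbZ)$ put $d_j=d\cdot D_j$, and call $d$ \emph{positive} if $d_1,d_2>0$. We write
\[
v=e^{\mathrm i\hbar/2},\qquad q=v^2,\qquad [n]=v^n-v^{-n},\qquad \qbinom rk=\frac{[r][r-1]\cdots[r-k+1]}{[k]!}.
\]
Generating series are formal sums of monomials $Q^d$ over effective classes, completed with respect to an ample degree. We set $\partial_jQ^d=d_jQ^d$ and $TQ^d=q^{d_2}Q^d$.

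\subsubsection{Log Gromov--Witten invariants}
For positive $d$, consider stable log maps with one interior marking and one point of contact order $d_j$ on each $D_j$. Set
\[
N^{\rm log}_{g,d}=\int_{[\Mbar^{\rm log}_{g,1}(Y(D),d)]^\vir}(-1)^g\lambda_g\,\ev^*[\mathrm{pt}],
\qquad \sN_d=\sum_{g\ge0}N^{\rm log}_{g,d}\,\hbar^{2g}.
\]

\subsubsection{Local Gromov--Witten invariants}
Suppose $D_2^2\ge0$, and let $\pi$ and $f$ be the universal curve and map over $\Mbar_{g,1}(Y,d)$. Then $\cV=R^1\pi_*f^*\cO(-D_2)$ is a vector bundle of rank $d_2+g-1$. The $K$-theory class $\cK=R\pi_*\cO-R\pi_*f^*\cO(-D_1)$ has rank $d_1$. Define
\begin{equation}\label{eq:loc}
N^{\rm loc}_{g,d}=\int_{[\Mbar_{g,1}(Y,d)]^\vir}e(\cV)\,c_{d_1-1}(\cK)\,\ev^*[\mathrm{pt}].
\end{equation}
These are the equivariant invariants attached to the fourfold $E_{Y(D)}=\mathrm{Tot}(\cO(-D_1)\oplus\cO(-D_2))$, in the following sense. Let $\mathbb C^*$ act on the three line bundles of the Calabi--Yau fivefold $E_{Y(D)}\times\mathbb A^1$ with weights $(t,0,-t)$. By Mumford's relation the localisation integrand is
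$(-1)^{g-1}t^{2g-2}e(\cV)\sum_kt^{d_1-k}c_k(\cK)$.
So the genus $g$ invariant with one point insertion is $(-1)^{g-1}t^{2g-1}N^{\rm loc}_{g,d}$.

For a nef pair and $g=0$ we have $\cK=\cO+R^1\pi_*f^*\cO(-D_1)$, and \eqref{eq:loc} is the local invariant of \cite{BBvG}.

\subsubsection{BPS invariants}
For any pair and positive $d$, put
\[
\Omega_d=\frac1{d_1d_2}\sum_{\ell\mid d}\mu(\ell)(-1)^{d\cdot D/\ell}N^{\rm log}_{0,d/\ell}.
\]
When $D_2^2\ge0$, Theorem~\ref{thm:A} identifies this with the Klemm--Pandharipande invariant $\KP_d=\sum_{\ell\mid d}\mu(\ell)\ell^{-2}N^{\rm loc}_{0,d/\ell}$ of $E_{Y(D)}$.

\subsubsection{Quiver DT invariants}
Let $\sQ$ be a symmetric quiver with $C_{ij}$ arrows from $i$ to $j$. Dimension vectors $k$ have finite support, and $\mathbf 1_i$ is the basis vector at $i$. The motivic series of $\sQ$ and the quantum dilogarithm of spin $s\in\bbZ$ are
\begin{equation}\label{eq:P}
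P_\sQ(v;x)=\sum_kv^{k\cdot Ck}\prod_i\frac{v^{-k_i(k_i-1)/2}x_i^{k_i}}{[k_i]!},\qquad
\sE_s(x)=\exp\sum_{\ell\ge1}\frac{(-1)^{(s+1)(\ell-1)}v^{s\ell}x^\ell}{\ell\,[\ell]}.
\end{equation}
Efimov's theorem \cite{Efi} gives a factorisation
\begin{equation}\label{eq:efimov}
P_\sQ(v;x)=\prod_{k\ne0}\prod_{s}\sE_s(x^k)^{\DT_{k,s}},\qquad \DT_{k,s}\in\bbN.
\end{equation}
For each $k$ only finitely many $s$ occur, and they satisfy $s+1\equiv\sum_i(1+C_{ii})k_i \pmod 2$. The numerical invariants are $\DT^{\rm num}_k=\sum_s\DT_{k,s}$. We set them to zero if some $k_i<0$.

\subsection{The correspondences: geometric motivation}
Rational curves of class $d$ with maximal tangency move in one-parameter families. If the contact point on $D_1$ is pushed into a node $p$ of $D$, the contact point on $D_2$ follows it. One expects the curve to break into $\mathbb A^1$-curves, that is, rational curves meeting $D$ only at $p$. Two general branches at $p$ with contact orders $(a,b)$ and $(a',b')$ meet with multiplicity $\min(ab',a'b)$. This suggests taking the $\mathbb A^1$-curves as vertices and their local intersections as arrows.

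The refined counts of $\mathbb A^1$-curves through $p$ form a list of \emph{elementary walls} $i$, each with a class $\beta_i$ and a spin $s_i\in\bbZ$ (Section~\ref{sec:scatt}). Put $a_i=\beta_i\cdot D_1>0$ and $b_i=\beta_i\cdot D_2>0$. Let $\epsilon_i=1$ if both are even, and $\epsilon_i=0$ otherwise.

\begin{defn}\label{def:Q}
The \emph{canonical quiver} $\sQ(Y(D))$ has the elementary walls at $p$ as vertices, and
\[
C_{ij}=\min(a_ib_j,a_jb_i)+\epsilon_i\delta_{ij}.
\]
We put $\kappa(k)=\sum_ik_i\beta_i$, and write $\sP(v)$ for the motivic series evaluated at $x_i=v^{s_i-\epsilon_i}Q^{\beta_i}$.
\end{defn}

The quiver may be infinite, but each class $d$ is the image of finitely many dimension vectors.

\subsection{The correspondences: results}

\subsubsection{The all-genus log-local correspondence}
\begin{thm}\label{thm:A}
If $D_2^2\ge0$, then for every positive $d$,
\[
\sum_{g\ge0}N^{\rm loc}_{g,d}\,\hbar^{2g-1}=\frac{(-1)^{d\cdot D}}{2d_1\sin(d_2\hbar/2)}\,\sN_d .
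\]
\end{thm}

\subsubsection{The all-genus log-quiver correspondence}
\begin{thm}\label{thm:B}
For a two-component Looijenga pair, the following are equivalent.
\begin{itemize}
\item[(a)] At least one of $D_1$, $D_2$ is nef.
\item[(b)] The log invariants of all genera are given by
\[
1+\sum_{d\ \rm positive}\sN_d\,Q^d=\sP(v)\,\sP(v^{-1}).
\]
\item[(c)] For every positive $d$,
\[
\Omega_d=(-1)^{d\cdot D}\sum_{\kappa(k)=d}\DT^{\rm num}_k(\sQ(Y(D))).
\]
\end{itemize}
When they hold,
\begin{equation}\label{eq:binom}
\sN_d=\sum_{\kappa(k)=d}\ \prod_iv^{s_ik_i}\qbinom{(Ck)_i-\epsilon_i}{k_i}.
\end{equation}
In that case the log invariants also determine the quiver, its classes and its spins. In particular the quiver does not depend on the choice of node.
\end{thm}

\subsubsection{Finite quivers for non-quasi-tame pairs}
Write $\dP_5(0,0)$ with $D_1=H-E_1$ and $D_2=2H-E_2-\dots-E_5$. Contracting $E_1$ gives $\dP_4(1,0)$. An \emph{edge} will mean a pair of opposite arrows.

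The \emph{pentagon} has vertices $i\in\bbZ/5$, no loops, and an edge between $i$ and $i+1$. Its vertices carry the following basis of $H_2(\dP_4,\bbZ)$:
\[
\beta_0=H-E_2-E_3,\quad \beta_1=E_2,\quad \beta_2=H-E_2-E_4,\quad \beta_3=H-E_3-E_5,\quad \beta_4=E_3 .
\]
The \emph{star} has a centre of class $2H-E_1-\dots-E_5$ with no loop, joined by one edge to each of eleven leaves. Six leaves have no loop and classes $H,E_1,\dots,E_5$. Five have one loop and classes $H-E_1,\dots,H-E_5$. In both cases $\kappa(k)=\sum k_i\beta_i$.

\begin{thm}\label{thm:C}
\leavevmode
\begin{itemize}
\item[(a)] For $\dP_4(1,0)$ and positive $d=\kappa(k)$,
\[
\KP_d=(-1)^{d\cdot D}\,\DT^{\rm num}_k(\text{pentagon}),\qquad \sN_d=M_k-M_{k-\mathbf 1_2-\mathbf 1_3}.
\]
Here $M_k=\prod_{i\in\bbZ/5}\qbinom{k_{i-1}+k_{i+1}}{k_i}$ for $k\in\bbN^5$, and $M_k=0$ otherwise.
\item[(b)] For $\dP_5(0,0)$ and positive $d$,
\[
\KP_d=(-1)^{d\cdot D}\sum_{\kappa(k)=d}\DT^{\rm num}_k(\text{star}).
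\]
\item[(c)] For $\dP_5(0,0)$ there is no symmetric quiver with an isomorphism $\kappa'\colon\bbZ^6\to H_2(Y,\bbZ)$ such that $\DT^{\rm num}_k=|\KP_{\kappa'(k)}|$ for all but finitely many $k$ with $\kappa'(k)$ positive.
\end{itemize}
\end{thm}

Thus a quiver with a lattice isomorphism, as in \cite[Theorem~1.6]{BBvG}, exists for a nef pair if and only if $Y\ne\dP_5$. Part (a) shows that quasi-tameness is not needed, contrary to the expectation of \cite[Remark~7.5]{BBvG}.

\subsection{The correspondences: relation to earlier work}

\subsubsection{Log, local and open invariants}
Van Garrel, Nabijou and Schuler \cite{vGNS} exchange the tangency along one nef component for a line bundle in all genera. They exchange both tangencies in genus zero for nef pairs. Theorem~\ref{thm:A} uses their first result, and the new step is the second exchange in every genus. The degeneration is that of \cite{vGGR}, studied in higher genus in \cite{BFGW}. Calabi--Yau fivefolds were used for refined invariants in \cite{BS2}.

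The all-genus log-open correspondence has been extended in \cite{BS,Sch}. Toric open/closed correspondences in genus zero and their integrality consequences are in \cite{Yu,YZZ}.

\subsubsection{Quivers}
The quivers of \cite{BBvG} come from strip geometries, by way of \cite{PS}. Their motivic invariants were not expected to recover the higher genus counts \cite[Remark~7.4]{BBvG}. Our construction uses no open geometry. It rests on quantum scattering diagrams \cite{BouQTV,BouQM} and on the positivity theorem of \cite{DM}. The quivers attached to log invariants in \cite{BouQTV} are different: they are acyclic, with a non-trivial stability condition. For the plane, Cao \cite{Cao} has explained the appearance of the two-loop quiver through sheaves on $E_{Y(D)}$.

Three algebraic ideas are borrowed. Normal ordering turns products of quantum dilogarithms into series of symmetric quivers \cite{EKL}; see also \cite{BSu}. The product of such a series with its $q$-inverse appears in \cite{GSWZ}. The shape of the star was suggested by the very-well-poised solutions of the Askey--Wilson equation \cite{IR}.

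\section{Log-local correspondence}

Assume $D_2^2\ge0$. Let $N^{\rm rel}_{g,d}$ be the integral of $e(\cV)\,\ev^*[\mathrm{pt}]$ over the space of stable maps to $Y$ relative to $D_1$, with one interior marking and one contact point. By \cite[Theorem~A]{vGNS} and the comparison of log and relative theories \cite{AMW},
\[
\sum_gN^{\rm rel}_{g,d}\,\hbar^{2g-1}=\frac{(-1)^{d_2-1}}{2\sin(d_2\hbar/2)}\,\sN_d .
\]
Theorem~\ref{thm:A} therefore follows from the next statement.

\begin{prop}
For all $g$ and positive $d$, we have $N^{\rm loc}_{g,d}=\frac{(-1)^{d_1-1}}{d_1}N^{\rm rel}_{g,d}$.
\end{prop}

\begin{proof}
Degenerate $Y$ to the normal cone of $D_1$. The special fibre is $Y\cup_{D_1}\bbP$, where $\varpi\colon\bbP\to D_1$ is a $\bbP^1$-bundle. Let $\cL_2$ be the pullback of $\cO(-D_2)$ to the total space. Since $D_1\cdot D_2=2$ and $D_1\cong\bbP^1$,
\[
\cL_2|_\bbP\cong\varpi^*\Omega_{D_1}.
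\]
Let $\cL_1$ be the ideal of the strict transform of $D_1\times\mathbb A^1$. On the special fibre it is the ideal of a section $D_\infty\subset\bbP$ disjoint from $Y$. Using $\cL_1$ and $\cL_2$, the class $\cK$ and the vector bundle $\cV$ extend over the family of moduli spaces. We specialise the point to $Y\setminus D_1$.

The degeneration formula \cite{Li} writes $N^{\rm loc}_{g,d}$ as a sum over connected bipartite graphs. Their vertices are connected relative maps to $Y$ or to $\bbP$. Fix a graph with non-zero contribution, and let $C_u\subset C$ be the subcurve of a $\bbP$-vertex $u$. Restriction gives a surjection $H^1(C,f^*\cL_2)\to H^1(C_u,f^*\cL_2)$.

\emph{Step 1: $u$ has fibre class.} Otherwise $\phi=\varpi\circ f$ is non-constant on $C_u$, and its differential is a non-zero map $\phi^*\Omega_{D_1}\to\omega_{C_u}$. By Serre duality the induced map $H^1(C_u,\phi^*\Omega_{D_1})\to H^1(C_u,\omega_{C_u})=\mathbb C$ is onto. In families this gives a trivial quotient of $\cV$, so $e(\cV)=0$.

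\emph{Step 2: $u$ has genus zero.} Let $h$ be its genus and $\mathbb E$ its Hodge bundle. The moduli space $M_u$ fibres over $D_1$. Its virtual class is $e(\mathbb E^\vee\otimes T_{D_1})$ capped with the fibrewise virtual class \cite[\S1.2]{MP}. The bundle $\cV$ has the quotient $\mathbb E^\vee\otimes\Omega_{D_1}$. For $h\ge1$ the contribution thus contains the factor
\[
e(\mathbb E^\vee\otimes T_{D_1})\,e(\mathbb E^\vee\otimes\Omega_{D_1})=\lambda_h^2-\lambda_{h-1}^2c_1(T_{D_1})^2=0.
\]

\emph{Step 3: there is one $\bbP$-vertex.} The map $\cL_1\to\cO$ is an isomorphism away from $D_\infty$. Hence
\[
\cK=\sum_u(\cO+\mathcal W_u),\qquad \mathcal W_u=R^1\pi_{u*}f^*\cO(-D_\infty).
\]
This is a vector bundle of rank $d_1$ with a trivial summand for each $u$. So $c_{d_1-1}(\cK)$ vanishes unless $u$ is unique, and then it equals $e(\mathcal W_u)$.

\emph{Step 4: $u$ has one edge.} Let $n$ be the number of edges. All $n$ nodes lie over one point of $D_1$. By the normalisation sequence, $R\pi_*f^*\cL_2$ is the sum of the corresponding classes of the $Y$-vertices and of $(1-n)\Omega_{D_1}$. So $e(\cV)$ depends on $M_u$ only through the map $M_u\to D_1$. The class $e(\mathcal W_u)\cap[M_u]^\vir$ has dimension
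\[
1+(d_1-2+n)-(d_1-1)=n.
\]
Its pushforward to $D_1$ vanishes for $n\ge2$.

One graph remains. It has a $Y$-vertex of genus $g$ and class $d$, joined to $u$ by an edge of multiplicity $d_1$. The fibrewise integral of $e(\mathcal W_u)$ is $(-1)^{d_1-1}/d_1^2$ \cite{BP,vGGR}. Multiplying by $d_1N^{\rm rel}_{g,d}$ gives the result.
\end{proof}

\section{Log Gromov--Witten theory}

\subsection{Scattering diagrams}\label{sec:scatt}
The tropicalisation $B$ of $Y(D)$ consists of two quadrants, one for each node, glued along rays $\rho_1,\rho_2$ with primitive generators $e_1,e_2$ \cite{GHK}. Let $\sigma$ be the quadrant of $p$. On the universal cover of $B\setminus0$ the generators lift to a sequence $w_j$, with $w_0=e_1$ and $w_1=e_2$ spanning $\sigma$. The affine structure is defined by
\begin{equation}\label{eq:affine}
w_{j-1}+w_{j+1}=-D_1^2\,w_j\quad(j\text{ even}),\qquad w_{j-1}+w_{j+1}=-D_2^2\,w_j\quad(j\text{ odd}).
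\end{equation}
We take $e_1\wedge e_2=1$, and use the quantum torus $z^mz^n=v^{m\wedge n}z^{m+n}$.

An \emph{elementary wall} is a triple $(m,\beta,s)$. Here $m=ae_1+be_2\neq0$ is an integral point of one of the quadrants, $\beta$ is an effective class with $(\beta\cdot D_1,\beta\cdot D_2)=(a,b)$, and $s\in\bbZ$. The wall lies on the ray through $m$. Crossing it anticlockwise acts by conjugation by $\sE_s(Q^\beta z^{-m})$. Let $\epsilon\in\{0,1\}$ be the parity of $s$. For $N=n\wedge m\ge0$, the $q$-binomial theorem turns this action into
\begin{equation}\label{eq:cross}
z^n\longmapsto\sum_{k\ge0}v^{sk}\qbinom{N+\epsilon(k-1)}{k}Q^{k\beta}z^{n-km}.
\end{equation}

A \emph{broken line} is a piecewise linear path in $B\setminus0$ coming from infinity. Each segment carries a monomial $cQ^\gamma z^n$ and has velocity $-n$. The first monomial is $z^{n}$, where $n$ is the asymptotic exponent. At an elementary wall, $z^n$ is replaced by one term of \eqref{eq:cross}, with $N=|n\wedge m|$. Crossing $\rho_j$ also multiplies by $Q^{|n\wedge e_j|D_j}$. The theta function $\vartheta_n(x)$ is the sum of the final monomials of the broken lines with asymptotic exponent $n$ that end at a generic point $x$.

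The next proposition collects known properties of the canonical quantum scattering diagram of \cite{BouQM}.

\begin{prop}\label{prop:facts}
\leavevmode
\begin{itemize}
\item[(i)] The diagram is a collection of elementary walls, repetitions allowed. Each class occurs finitely often, and the collection is invariant under $s\mapsto-s$. The spin $s$ is odd exactly when $m$ is divisible by $2$.
\item[(ii)] The values of $\vartheta_n$ at two generic points of $\sigma$ are related by crossing the walls between them.
\item[(iii)] Fix $d_1,d_2>0$ and a generic point $x$. Consider pairs of broken lines ending at $x$, with asymptotic exponents $d_1e_1$ and $d_2e_2$ and with opposite final exponents. The sum of the products of their final monomials is $\sum\sN_dQ^d$, taken over the classes with $d\cdot D_j=d_j$.
\item[(iv)] There is a finite set of elementary walls of spin $0$ with the following property. A broken line that takes $k=N$ at these walls, and $k=0$ at all others, does not complete a circuit of the origin.
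\end{itemize}
\end{prop}

\begin{proof}
Choose a toric model, after corner blow-ups if necessary, and push all classes forward to $Y$. By \cite[\S3]{GHK} and \cite[\S4]{BouQM}, it gives a piecewise unimodular identification of $B$ with $\mathbb R^2$. This takes the canonical diagram to the consistent completion of finitely many lines with functions $\sE_0(t_jz^{m_j})$, $m_j$ primitive, and it matches broken lines. The incoming half of each line corresponds to an elementary wall of spin $0$, and crossing that half without bending corresponds to $k=N$. The broken lines in (iv) therefore become straight lines, which proves (iv).

Part (ii) is the consistency theorem of \cite[\S4]{BouQM}. Part (iii) is \cite[Proposition~4.2]{BBvG} read through the same identification; see also \cite{KSU}.

The factorisation in (i), with non-negative multiplicities symmetric in $s$, is \cite[Theorem~2.15]{DM}. For the parity (compare \cite[Theorem~2.19]{DM}), consider the ring involution $v\mapsto-v$, $z^{(a,b)}\mapsto(-1)^{a+b+ab}z^{(a,b)}$ in the toric model. By \eqref{eq:P} it fixes a factor that obeys the parity rule, and it negates the linear term of a factor that does not. It fixes the initial lines, so by uniqueness of the completion it fixes the function on every ray. A factor of least degree in the $t_j$ violating the rule would contradict this.
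\end{proof}

The vertices in Definition~\ref{def:Q} are the elementary walls $(m_i,\beta_i,s_i)$ in the interior of $\sigma$. Thus $m_i=(a_i,b_i)$ and $s_i\equiv\epsilon_i \pmod 2$. We order them by increasing slope $b_i/a_i$, breaking ties arbitrarily.

\subsection{Broken lines and winding}
Let $G_d$ denote the right hand side of \eqref{eq:binom}.

\begin{prop}\label{prop:wind}
If some $D_j^2\ge0$, then $\sN_d=G_d$ for all positive $d$. Otherwise $N^{\rm log}_{0,d}>G_d|_{v=1}$ for some positive $d$.
\end{prop}

\begin{proof}
Only finitely many walls can contribute in class $d$. Choose $x\in\sigma$ closer to $\rho_2$ than all those in the interior of $\sigma$. Join each pair of Proposition~\ref{prop:facts}(iii) into one path $y(t)$, reversing the second line. At a bend the velocity changes by a positive multiple of the position. So $y\wedge\dot y$ is a non-zero constant, and the path turns monotonically about the origin.

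\emph{Paths contained in $\sigma$.} Such a path turns anticlockwise, and its second line is straight. Let $k_i$ be the bend at wall $i$. The class is $\kappa(k)$. If $\kappa(k)=d$, then $\sum k_im_i=(d_1,d_2)$, so the final exponent of the first line is $-d_2e_2$, as required. At wall $i$ we have
\begin{align*}
N_i=\Big(d_1e_1-\sum_{j<i}k_jm_j\Big)\wedge m_i
&=\sum_{j\ge i}k_ja_jb_i+\sum_{j<i}k_ja_ib_j\\
&=\sum_jk_j\min(a_ib_j,a_jb_i)>0.
\end{align*}
Tracing back from $x$, every $k$ with $\kappa(k)=d$ is thus realised by exactly one path. Since $N_i+\epsilon_i(k_i-1)=(Ck)_i-\epsilon_i$, these paths contribute $G_d$.

\emph{A nef component excludes other paths.} Develop a path into the plane. Let $\lambda$ be the linear form equal to $1$ on its first segment. As long as $\lambda(y)>0$, each bend increases $\lambda(\dot y)$. Hence $\lambda(y)\ge1$ throughout, and the path turns through an angle of at most $\pi$.

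Its ends are asymptotic to some $w_j$ and $w_{j'}$ with $j-j'$ odd. If a component is nef, \eqref{eq:affine} shows that the two cones adjacent to any lift of its ray span an angle of at least $\pi$. Three consecutive cones then span more than $\pi$. So $|j-j'|=1$, and the path lies in $\sigma$.

\emph{Two negative components give another path.} Let $n_j=-D_j^2\ge1$. Then
\[
w_0=(1,0),\quad w_1=(0,1),\quad w_2=(-1,n_2),\quad w_3=(-n_1,n_1n_2-1).
\]
All contributions are non-negative at $v=1$. So it is enough to find an anticlockwise path with non-zero coefficient from the direction $w_0$ to the direction $w_3$: we can then rescale it to pass through $x$ and cut it there. If $n_1n_2=1$, a straight line works.

Suppose $n_1n_2>1$. Start the line of Proposition~\ref{prop:facts}(iv) in $\sigma$ with exponent $n=Lw_0$, where $L>0$, so that $n\wedge w_3>0$. A final segment with $n\wedge w_3>0$ would reach the ray of $w_3$. This line does not even reach that of $w_2$. So there is a first bend after which $n\wedge w_3\le0$.

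At that bend replace $k=N$ by the rational number $k\in(0,N]$ that gives $n\wedge w_3=0$, and make no further bends. For suitable $L$ this $k$ is an integer. All the binomial coefficients are non-zero. The final velocity is a positive multiple of $w_3$, because $y\wedge\dot y>0$ and $y\wedge w_3>0$.
\end{proof}

\section{KP and quiver DT invariants}

\subsection{Two lemmas on symmetric quivers}

\begin{lem}\label{lem:sym}
For any symmetric quiver and any integers $c_i$,
\[
P_\sQ(v;v^{c_i}x_i)\,P_\sQ(v^{-1};v^{-c_i}x_i)=\sum_kx^k\prod_i\qbinom{(Ck)_i+c_i}{k_i}.
\]
\end{lem}

\begin{proof}
If $j+j'=k$, then $j\cdot Cj-j'\cdot Cj'=(j-j')\cdot Ck$ and $j_i(j_i-1)-j_i'(j_i'-1)=(j_i-j'_i)(k_i-1)$. So the coefficient of $x^k$ is the product over $i$ of
\[
\frac1{[k_i]!}\sum_{j=0}^{k_i}(-1)^{k_i-j}\qbinom{k_i}{j}v^{(2j-k_i)(r_i-(k_i-1)/2)},\qquad r_i=(Ck)_i+c_i.
\]
By the $q$-binomial theorem the sum is $[r_i][r_i-1]\cdots[r_i-k_i+1]$.
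\end{proof}

Suppose the vertices of $\sQ$ carry non-zero effective classes $\beta_i$, each occurring finitely often, with
\begin{equation}\label{eq:parity}
1+C_{ii}\equiv\beta_i\cdot D\pmod 2.
\end{equation}
This holds for the pentagon and the star. It holds for the canonical quiver because $\epsilon_i\equiv(1+a_i)(1+b_i)$. By \eqref{eq:efimov} the limit
\[
W_\sQ=\lim_{v\to1}(v-v^{-1})\log P_\sQ(v;Q^{\beta_i})
\]
exists. It is unchanged if the arguments are multiplied by powers of $v$.

\begin{lem}\label{lem:W}
\leavevmode
\begin{itemize}
\item[(i)] The equality $\Omega_d=(-1)^{d\cdot D}\sum_{\kappa(k)=d}\DT^{\rm num}_k(\sQ)$ holds for all positive $d$ if and only if $[Q^d]\,\partial_1\partial_2W_\sQ=N^{\rm log}_{0,d}$ for all positive $d$.
\item[(ii)] We have $\exp(\partial_2W_\sQ)=\prod_iy_i^{\beta_i\cdot D_2}$, where the series $y_i$ solve $y_i=1+Q^{\beta_i}\prod_jy_j^{C_{ij}}$.
\end{itemize}
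\end{lem}

\begin{proof}
By \eqref{eq:parity}, the spins in \eqref{eq:efimov} satisfy $s+1\equiv\kappa(k)\cdot D$. Hence
\[
(-1)^{d\cdot D}[Q^d]W_\sQ=\sum_{\ell\mid d}\frac{(-1)^{d\cdot D/\ell}}{\ell^2}\sum_{\kappa(k)=d/\ell}\DT^{\rm num}_k,
\]
and (i) follows by M\"obius inversion.

The equations in (ii) are standard; see \cite{Rei} for one vertex. The coefficients $P_k$ of \eqref{eq:P} satisfy
\begin{equation}\label{eq:ratio}
(q^{k_i}-1)P_k=v^{1-C_{ii}}q^{(Ck)_i}P_{k-\mathbf 1_i}.
\end{equation}
Multiply by $x^k$, sum over $k$, divide by $P_\sQ$ and let $v\to1$. This gives the stated equations for $y_i=\lim P_\sQ(\dots,qx_i,\dots)/P_\sQ$. Finally $\exp(\partial_2W_\sQ)=\lim TP_\sQ/P_\sQ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The symmetry $s\mapsto-s$ is an automorphism of the canonical quiver that preserves classes. So $\sP(v^{-1})=P_\sQ(v^{-1};v^{s_i+\epsilon_i}Q^{\beta_i})$. For every pair, Lemma~\ref{lem:sym} with $c_i=-\epsilon_i$ gives
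\[
\sP(v)\sP(v^{-1})=1+\sum_{d\ \rm positive}G_dQ^d.
\]
By Proposition~\ref{prop:wind}, (a) and (b) are equivalent and imply \eqref{eq:binom}.

Let $Z$ be the value of this series at $v=1$, and let $W=W_{\sQ(Y(D))}$. We claim that
\begin{equation}\label{eq:ZW}
Z=1+\partial_1\partial_2W.
\end{equation}
Fix a positive $d$, and apply Lemma~\ref{lem:sym} with $c_i=-\epsilon_i-d_1b_i$ to $\sP(v)\cdot T^{d_1}\sP(v^{-1})$. If $\kappa(k)=d$ and $i$ is the first vertex in the support of $k$, then $(Ck)_i=d_1b_i+\epsilon_ik_i$. The $i$th factor is then $\qbinom{\epsilon_i(k_i-1)}{k_i}=0$. So the coefficient of $Q^d$ vanishes. Letting $v\to1$, we get
\[
[Q^d]\big(Z\,e^{-d_1\partial_2W}\big)=0 .
\]
These equations, for all positive $d$, determine $Z$ recursively from its constant term. The series $1+\partial_1\partial_2W$ satisfies them too, since
\[
(1+\partial_1\partial_2W)\,e^{-d_1\partial_2W}=\Big(1-\frac{\partial_1}{d_1}\Big)e^{-d_1\partial_2W}.
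\]
This proves \eqref{eq:ZW}. By Lemma~\ref{lem:W}(i), statement (c) now says that $N^{\rm log}_{0,d}=G_d|_{v=1}$ for all positive $d$. By Proposition~\ref{prop:wind} this is equivalent to (a).

Finally, \eqref{eq:binom} has the form
\begin{equation}\label{eq:triang}
\sN_d=\frac{[d_1d_2]}{[1]}\sum_{\beta_i=d}v^{s_i}+(\text{terms involving only vertices of smaller degree}).
\end{equation}
So the log invariants determine the vertices and their spins by induction on the degree. \qed

\begin{example}
For a line and a conic in $\bbP^2$ one has $\sN_d=\qbinom{2d}{d}$ \cite{BBvG}. By \eqref{eq:binom} and \eqref{eq:triang}, the canonical quiver has a single vertex, with $(a,b,s)=(1,2,0)$, and so two loops. The vertex is the tangent line to the conic at the node.
\end{example}

\section{Non-quasi-tame Looijenga pairs}

We compare the canonical quiver with the star and the pentagon by showing that their series solve the same equation.

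\subsection{A three-term difference equation}
Put $S=\sum\sN_dQ^d$, summed over the positive classes with $d_1=1$. Let
\[
F=\prod_{(be_2,\beta,s)}\ \sum_{k\ge0}v^{sk}\qbinom{b+\epsilon(k-1)}{k}Q^{k\beta},
\]
where the product is over the elementary walls on $\rho_2$.

\begin{prop}
If $D_2^2=0$, then
\begin{equation}\label{eq:three}
(1+Q^{D_2})\,\sP=T^{-1}\sP+S\,\sP+Q^{D_2}\,(T^{1/2}F)\;T\sP .
\end{equation}
In particular, at $v=1$ the series $U=\exp(\partial_2W)$ satisfies
\begin{equation}\label{eq:threecl}
1+Q^{D_2}=U^{-1}+S+Q^{D_2}F\,U .
\end{equation}
\end{prop}

\begin{proof}
Put $z_j=z^{-e_j}$. Then $z_1z_2=qz_2z_1$ and $z^{-(a,b)}=v^{ab}z_2^bz_1^a$. Crossing $\sigma$ anticlockwise is conjugation by $\Psi=\prod_i\sE_{s_i}(Q^{\beta_i}z^{-m_i})$, with larger slopes on the left. Expand each factor by Euler's formula
\[
\sE_s(x)=\sum_kv^{\epsilon k^2-k(k-1)/2}\frac{(v^{s-\epsilon}x)^k}{[k]!}.
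\]
For $\kappa(k)=d$, the ordered product of the $z^{-k_im_i}$ is $v^{e}z_2^{d_2}z_1^{d_1}$, where
\[
e=d_1d_2-\sum_{i<j}k_ik_j|a_ib_j-a_jb_i|=\sum_{i,j}k_ik_j\min(a_ib_j,a_jb_i).
\]
So if $\sP=\sum\sP_dQ^d$, then $\Psi=\sum\sP_dQ^dz_2^{d_2}z_1^{d_1}$.

We now compute $\vartheta_{e_1}$ up to a fixed degree at points $x,x'\in\sigma$ very close to $\rho_1$ and $\rho_2$ respectively. Since $D_2^2=0$, we have $w_{\pm2}=-e_1$. A broken line turns through at most $\pi$. So it arrives either anticlockwise from $w_0$ or clockwise from $w_2$.

At $x$ the line from $w_0$ has crossed no wall. A line from $w_2$ that bends has a velocity of slope bounded away from zero, so it does not reach $x$. Thus
\[
\vartheta_{e_1}(x)=z_1^{-1}+Q^{D_2}z_1 .
\]
A line from $w_0$ reaches $x'$ only if its velocity has first coordinate at most $0$, that is, if $\sum k_ia_i\le1$. A line from $w_2$ that bends before $\rho_2$ never crosses $\rho_2$, but any bend on $\rho_2$ is allowed. Writing $F=\sum F_\beta Q^\beta$, we get
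\[
\vartheta_{e_1}(x')=z_1^{-1}+\sum_{d_1=1}\sN_dQ^dz_2^{d_2}+Q^{D_2}\sum_\beta F_\beta Q^\beta(vz_2)^{\beta\cdot D_2}z_1 .
\]
Proposition~\ref{prop:facts}(ii) says that $\Psi\,\vartheta_{e_1}(x)=\vartheta_{e_1}(x')\Psi$. Move all powers of $z_1$ to the right, and then set $z_1=z_2=1$. This is \eqref{eq:three}. Dividing by $\sP$ and letting $v\to1$ gives \eqref{eq:threecl}.
\end{proof}

\subsection{The star: proof of Theorem~\ref{thm:C}(b)}
Let $Y(D)=\dP_5(0,0)$ and $v=1$. Put
\[
h=-Q^H,\quad r_i=-Q^{E_i},\quad c=\frac{h^2}{r_1\cdots r_5},\quad \eta=\frac h{r_1}=Q^{D_1},\quad \delta=cr_1=Q^{D_2},
\]
\[
\alpha=\frac{\prod_{j=2}^5(1-r_j)}{(1-\eta)^2},\qquad \gamma=\frac{\prod_{j=2}^5(1-\eta/r_j)}{(1-\eta)^2}.
\]
Let $\chi$ be the sum of $Q^d$ over the eight conic classes with $d_1=d_2=1$. Let $\chi'$ be the same sum over the eight lines meeting $D_1$.

\emph{Step 1: the coefficients of \eqref{eq:threecl}.} Blowing up the node other than $p$ gives a cubic surface with a triangle of lines. Its classical scattering diagram is computed in \cite[Proposition~2.4 and (2.2)]{GHKS}. The function on $\rho_2$ is
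\[
F=\frac{\prod_\ell(1+Q^\ell)}{(1-Q^{D_1})^4}=\alpha\gamma,
\]
where $\ell$ runs over the eight lines meeting $D_2$. The function on $\rho_1$ is the symmetric one. The walls with $m=(1,1)$ are the eight conics of $\chi$.

Let $W_1$ be the part of $W$ with $d_1=1$. Apply \eqref{eq:threecl} with the two components exchanged, and take the terms with $d_1=1$. This gives $-W_1+\chi+\eta(W_1+\chi')=0$. Hence
\begin{equation}\label{eq:S}
S=\partial_2W_1=\partial_2\,\frac{\chi+\eta\chi'}{1-\eta}=\frac{(1+\eta)\chi+2\eta\chi'}{(1-\eta)^2}.
\end{equation}
Now expand $c\prod_{j\ge2}(1-r_j)+r_1\prod_{j\ge2}(1-\eta/r_j)$. The terms involving $0,1,2,3,4$ of the indices $j$ sum respectively to
\[
c+r_1,\qquad-\chi,\qquad-2\eta(\chi'+c+r_1),\qquad-\eta\chi,\qquad\eta^2(c+r_1).
\]
Comparing with \eqref{eq:S}, we find
\begin{equation}\label{eq:S2}
S=c(1-\alpha)+r_1(1-\gamma).
\end{equation}

\emph{Step 2: the equations of the star.} In Lemma~\ref{lem:W}(ii), let $u$ be the series of the centre. The leaves $H$, $E_i$ and $H-E_i$ then have series $1-hu$, $1-r_iu$ and $(1-hu/r_i)^{-1}$. The equation at the centre is
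\[
\Phi(u):=(1-u)\prod_{i=1}^5(1-hu/r_i)-c\,(1-hu)\prod_{i=1}^5(1-r_iu)=0 .
\]
Put $\xi=u^{-1}+hu$, $\xi_0=1+h$ and $\xi_1=r_1+\eta$. Using $\Phi(u)=0$, the series $\widetilde U=\exp(\partial_2W_{\rm star})$ becomes
\begin{equation}\label{eq:Ut}
\widetilde U=\frac{(1-hu)^2}{(1-\eta u)^2}\prod_{j=2}^5\frac{1-r_ju}{1-hu/r_j}
=\frac{(1-u)(1-hu)}{c\,(1-r_1u)(1-\eta u)}=\frac{\xi-\xi_0}{c\,(\xi-\xi_1)} .
\end{equation}

\emph{Step 3: elimination of $u$.} Treat $u$ as a variable for a moment. One has $\Phi(1/(hu))=-\Phi(u)/(h^3u^6)$. So $\Phi$ is divisible by $1-hu^2$, and $\Phi(u)/(u^2(1-hu^2))$ is invariant under $u\mapsto1/(hu)$. This quotient is therefore a quadratic polynomial $R(\xi)$, with leading coefficient $1-c$. Evaluating at $u=1$ and $u=1/r_1$ gives
\[
R(\xi_0)=-c\,\alpha\,(1-r_1)(1-\eta)^2,\qquad R(\xi_1)=-r_1\gamma\,(1-r_1)(1-\eta)^2.
\]
Since $\xi_0-\xi_1=(1-r_1)(1-\eta)$, it follows that
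\[
(1-r_1)R(\xi)=(1+\delta-S)(\xi-\xi_0)(\xi-\xi_1)-c\,\alpha\,(\xi-\xi_1)^2-r_1\gamma\,(\xi-\xi_0)^2 .
\]
Indeed, the two sides agree at $\xi_0$ and $\xi_1$, and by \eqref{eq:S2} they have the same leading coefficient.

Return to the series $u$, for which $R(\xi)=0$. By \eqref{eq:Ut},
\[
1+\delta=\alpha\,\widetilde U^{-1}+S+\delta\gamma\,\widetilde U .
\]
So $\widetilde U/\alpha$ solves \eqref{eq:threecl}. That equation has a unique solution with constant term $1$, and hence $\partial_2W_{\rm star}=\partial_2W+\log\alpha$. The series $\log\alpha$ is supported on classes with $d_1=0$. Thus $W_{\rm star}$ and $W$ agree on positive classes. Lemma~\ref{lem:W}(i) and Theorem~\ref{thm:B} complete the proof. \qed

\subsection{The pentagon: proof of Theorem~\ref{thm:C}(a)}
Let $Y(D)=\dP_4(1,0)$.

\emph{Step 1: the coefficients of \eqref{eq:three}.} By the blow-up formula \cite[Proposition~4.3]{BBvG}, $S|_{v=1}$ consists of the terms of \eqref{eq:S} with $d\cdot E_1=0$. These are $\sum_{j=2}^5Q^{H-E_j}+2Q^H$. By \eqref{eq:triang}, each of these five classes carries one wall.

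A connected curve with $\beta\cdot D_1=0$ covers one of the $E_j$. The covers of $E_j$ contribute the classical wall function $1+Q^{E_j}$ \cite[Proposition~5.2]{GPS}, so each $E_j$ also carries one wall. A wall that is alone in its class and direction has spin $0$, by Proposition~\ref{prop:facts}(i). Therefore
\[
S=\sum_{j=2}^5Q^{H-E_j}+(v+v^{-1})Q^H,\qquad F=\prod_{j=2}^5(1+Q^{E_j}).
\]
Put $x_i=Q^{\beta_i}$. Then $Q^H=x_0x_1x_4$, $Q^{D_2}=x_2x_3$, $Q^{E_4}=x_0x_4/x_2$ and $Q^{E_5}=x_0x_1/x_3$. We also have $\sE_0(qx)=(1+vx)\sE_0(x)$. So a series $P/(\sE_0(x_1)\sE_0(x_4))$ solves \eqref{eq:three} exactly when
\begin{multline}\label{eq:pent}
(1+v^{-1}x_1)(1+v^{-1}x_4)\,T^{-1}P+(x_2+vx_0x_4)(x_3+vx_0x_1)\,TP\\
+\big(x_0x_1+x_0x_4+x_1x_2+x_3x_4+(v+v^{-1})x_0x_1x_4-1-x_2x_3\big)P=0 .
\end{multline}

\emph{Step 2: the motivic series $P$ of the pentagon solves \eqref{eq:pent}.} Fix $k\in\bbN^5$, and put
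\[
K_i=q^{k_i},\qquad X_i=\frac{K_i-1}{K_{i-1}K_{i+1}},\qquad \tau=K_1K_4=q^{d_2}.
\]
By \eqref{eq:ratio}, $P_{k-\mathbf 1_i}=v^{-1}X_iP_k$, and lowering $k_i$ by one multiplies $X_{i\pm1}$ by $q$. Take the coefficient of $x^k$ in \eqref{eq:pent} and divide by $P_k$. The powers of $v$ cancel in all terms but two. The term $qx_0^2x_1x_4\,TP$ gives $(X_0\tau+1-q)X_0X_1X_4$, and $(v+v^{-1})x_0x_1x_4P$ gives $(1+q)X_0X_1X_4$. So we must show that
\begin{multline}\label{eq:pent2}
(1+X_1)(1+X_4)\tau^{-1}+(X_2+X_0X_4)(X_3+X_0X_1)\tau\\
+X_0X_1+X_0X_4+X_1X_2+X_3X_4+2X_0X_1X_4-1-X_2X_3=0 .
\end{multline}
We check this as an identity of rational functions of the $K_i$. Let $\Delta=1-X_2X_3\tau$. The relations $K_i=1+X_iK_{i-1}K_{i+1}$ for $i=2,3$ give $\Delta K_2=1+X_2K_1$ and $\Delta K_3=1+X_3K_4$. Those for $i=1,4$ then give
\[
K_1(\Delta-X_1X_2K_0)=\Delta+X_1K_0,\qquad K_4(\Delta-X_3X_4K_0)=\Delta+X_4K_0 .
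\]
Multiply these two equations and divide by $\Delta$:
\[
\Delta(1-\tau)+K_0\big(X_1+X_4+\tau(X_1X_2+X_3X_4)\big)+X_1X_4K_0^2=0 .
\]
With $K_0=1+X_0\tau$, this is $\tau$ times \eqref{eq:pent2}.

\emph{Step 3: comparison.} In \eqref{eq:three} the coefficient of $Q^d$ expresses $(1-q^{-d_2})\sP_d$ through coefficients of smaller degree. So a solution is determined by its terms with $d_2=0$. Multiplication by a series supported on $d_2=0$ preserves solutions. Hence
\[
P=\sP\cdot\sE_0(x_1)\,\sE_0(x_4)\cdot P|_{x_1=x_4=0}.
\]
The logarithms of the last three factors contain no positive class. So $W_{\rm pentagon}$ and $W$ agree on positive classes, which gives the formula for $\KP_d$.

Now multiply the factorisation by its image under $v\mapsto v^{-1}$, and use Lemma~\ref{lem:sym} with $c_i=0$. The left side becomes $\sum M_kx^k$. Each $\sE_0(x_i)$ contributes $1$, and the last factor contributes $(1-x_2x_3)^{-1}$. By Theorem~\ref{thm:B},
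\[
1+\sum_d\sN_dQ^d=(1-x_2x_3)\sum_kM_kx^k .
\]
This is the formula for $\sN_d$. \qed

\subsection{The obstruction: proof of Theorem~\ref{thm:C}(c)}
By \cite{MR}, $\DT^{\rm num}_k\ne0$ exactly when the quiver has a simple representation of dimension $k$. Let $\Gamma$ be the real cone defined by $k_i\ge0$ and $(Ck)_i\ge k_i$ for all $i$. We use two consequences of the criterion for simple representations in \cite[Theorem~4]{LBP}.
\begin{itemize}
\item If $\DT_k^{\rm num}\neq0$, then $k$ has connected support, and either $k\in\Gamma$ or $k=\mathbf 1_i$ for some $i$.
\item If the quiver is connected with at least three vertices, and $k\in\Gamma$ has full support, then $\DT^{\rm num}_k\ne0$.
\end{itemize}
For the star, $\Gamma$ has non-empty interior: take $2$ at the centre and $1$ at every leaf. Let $\mathcal U\subset H_2(Y,\mathbb R)$ be the region $d_1,d_2>0$, and let $d\in\mathcal U$ be a class outside a suitable finite union of hyperplanes. The sum in part (b) has no cancellation. So some multiple of $d$ has non-zero KP invariant if and only if $d\in\kappa(\Gamma)$.

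The Weyl group of $\dP_5$ acts by monodromy. Its subgroup preserving the set $\{D_1,D_2\}$ therefore preserves the KP invariants, and hence $\kappa(\Gamma)\cap\mathcal U$. This subgroup is transitive on the sixteen lines. On $\Gamma$ we have
\[
\kappa(k)\cdot E_5=(k_{\rm centre}-k_{E_5})+k_{H-E_5}\ge0.
\]
The image of the face on which both terms vanish spans $E_5^\perp$ and contains $2H\in\mathcal U$. Thus $\kappa(\Gamma)$ has at least sixteen facets meeting $\mathcal U$, one for each line.

Suppose a quiver as in (c) exists, with cone $\Gamma'$. It is connected, since otherwise the non-zero KP invariants would lie on finitely many hyperplanes. The same description of the general class then gives $\kappa'(\Gamma')\cap\mathcal U=\kappa(\Gamma)\cap\mathcal U$. But this quiver has six vertices, so $\Gamma'$ has at most twelve facets. This is a contradiction. \qed

\end{document}
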